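\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\pr}{pr}
\newcommand{\U}{\mathrm{U}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

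\begin{document}

\title[Components of relative $\U(p,q)$-character varieties]{The Toledo invariant separates the components of relative $\U(p,q)$-character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix elliptic conjugacy classes of $\U(p,q)$ at the punctures of a surface. We prove that the representations with these boundary classes and a given Toledo invariant form a connected space, provided that one of the classes has compact centralizer. This was known for generic classes in positive genus. Our proof covers punctured spheres and needs no genericity. It rests on an irreducibility theorem for moduli of graded parabolic Higgs bundles.
\end{abstract}

\maketitle

In this note we show that the connected components of relative character varieties for $\U(p,q)$ are distinguished by the Toledo invariant, in every genus.

Let $\Sigma$ be an oriented surface of genus $g\geq 0$ with $s\geq 0$ punctures, where $2g-2+s>0$, and let $p,q\geq 1$. An element of $\U(p,q)$ is \emph{elliptic} if it is conjugate into $\U(p)\times \U(q)$. It is \emph{strictly elliptic} if in addition the Hermitian form is definite on each of its eigenspaces, that is, if its centralizer is compact. For example, every elliptic element with distinct eigenvalues is strictly elliptic.

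Fix elliptic conjugacy classes $\cC=(\cC_1,\dots,\cC_s)$. The relative character variety $\cR(\cC)$ is the space of conjugacy classes of completely reducible representations $\pi_1(\Sigma)\to \U(p,q)$ that send the loop around the $j$-th puncture into $\cC_j$. The Toledo invariant $\tau$ of a representation is the integral over $\Sigma$ of the K\"ahler form of the symmetric space, pulled back by an equivariant map that is locally constant near the punctures (see \cite{BIW,TT}). It is locally constant on $\cR(\cC)$. We write $\cR_\tau(\cC)$ for its level sets, and $\cR_\tau^{\irr}(\cC)\subset\cR_\tau(\cC)$ for the representations that are irreducible on $\bC^{p+q}$.

\begin{theorem}\label{main}
Let $\cC_1,\dots,\cC_s$ be elliptic conjugacy classes of $\U(p,q)$ and let $\tau\in\bR$.
\begin{enumerate}
\item If at least one $\cC_j$ is strictly elliptic, then $\cR_\tau(\cC)$ is connected or empty.
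\item Without this assumption $\cR^{\irr}_\tau(\cC)$ is connected or empty, except possibly when $p=q$, $\tau=0$ and every eigenspace of every $\cC_j$ has a signature of the form $(m,m)$.
\end{enumerate}
\end{theorem}

In the situation of (1) it follows that $\cR(\cC)$ has at most $\min(p,q)(2g-2+s)$ components. In particular the solutions of $ABC=1$ in three given elliptic classes of $\U(n,1)$, one of them strictly elliptic, form a connected space. Part (2) applies to all cocompact Fuchsian groups, including triangle groups: for $p\neq q$, the components of the space of irreducible representations are distinguished by $\tau$ and the classes of the torsion elements.

For closed surfaces, results of this kind go back to Goldman \cite{Goldman}. The case of $\U(p,q)$ was treated by Bradlow, Garc\'ia-Prada and Gothen \cite{BGG} and completed in \cite{BGGH}. For punctured surfaces, Mondello \cite{Mondello} described the components with non-zero Euler number for $\mathrm{PSL}_2(\bR)$. The closest result to ours is due to Garc\'ia-Prada, Logares and Mu\~noz \cite{GLM}, who counted the components of $\cR(\cC)$ when $g>0$ and the classes are generic with distinct eigenvalues. For $g=0$ new phenomena occur, such as the compact components found in \cite{BG,DT,TT}. To our knowledge there was no general connectedness theorem in this case, nor for non-generic classes.

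The proofs in \cite{BGG,GLM} show that at a local minimum of Hitchin's Morse function one of the two components of the Higgs field vanishes. This is false in genus $0$. The uniformizing representation of the $(2,3,7)$ triangle group in $\mathrm{SO}(2,1)\subset \U(2,1)$ is rigid, hence a local minimum, and both components of its Higgs field are non-zero. We therefore do not use Morse theory, and prove instead that the moduli spaces of Higgs bundles are irreducible.

The natural generality for this is that of parabolic Higgs bundles $E=\bigoplus E^i$ graded by $\bZ/k$, with a Higgs field of degree $-1$. The group $\U(p,q)$ corresponds to $k=2$. Let $v$ be the collection of ranks, degrees and parabolic multiplicities of the $E^i$, and let $v[1]$ be obtained by shifting the grading. We call $v$ \emph{separated} if there is a puncture at which no weight occurs in two consecutive summands $E^i,E^{i+1}$. Precise definitions are given in Section \ref{notation}.

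\begin{theorem}\label{irreducible}
Let $v$ be a type of graded parabolic Higgs bundles of parabolic degree $0$, on a curve of any genus and with any weights.
\begin{enumerate}
\item If $v$ is separated, the stack $\cM^{\sst}(v)$ of semistable objects is irreducible or empty.
\item If $v\neq v[1]$, the stack $\cM^{\st}(v)$ of stable objects is irreducible or empty.
\end{enumerate}
\end{theorem}

Taking $k$ large, (2) shows that the stable parabolic systems of Hodge bundles with given numerical invariants form an irreducible family. For curves of genus at least $2$ without punctures, irreducibility of such spaces was proved by wall-crossing in \cite{Heinloth,BGGH}.

Our proof follows an idea of Mukai \cite{Mukai}, which was also used by Kaledin, Lehn and Sorger \cite{KLS}. To a point $x$ of a projective moduli space one attaches a vector bundle with a section that vanishes only at $x$ (compare \cite{ES,Nakajima}). If the Chern classes of this bundle do not depend on $x$, then all points lie on the same component. Our moduli spaces are not projective, so we compactify them by sheaves on a ruled surface, as Markman \cite{Markman} did for ordinary Higgs bundles.

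Two difficulties have to be overcome. The first is that for non-generic weights there are strictly semistable objects and there is no universal family. We deal with this by passing to pairs. The second is that the vector bundle exists only if a certain $\Ext^2$ vanishes on the whole compactification. Sheaves on the boundary may contain fibers of the ruling, and then there is a priori no control on the parabolic weights of their quotients. We regain control by normalizing the Euler characteristic to be $0$. With this choice the push-forward to the curve is an exact functor from semistable sheaves to vector bundles.

We do not treat non-elliptic classes, and we do not give a list of the values of $\tau$ that occur. In genus $0$ the latter question is the multiplicative Horn problem for $\U(p,q)$. Theorem \ref{irreducible} does give a convexity result for it (Proposition \ref{convex}).

Section 1 fixes the notation and derives Theorem \ref{main} and its consequences from Theorem \ref{irreducible}. Section 2 contains the proof of Theorem \ref{irreducible} and depends only on Section \ref{notation}.

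\section{The components of the character variety}

\subsection{Graded parabolic Higgs bundles}\label{notation}
Let $C$ be a smooth projective connected curve over $\bC$ and let $D=z_1+\dots+z_s$ be a reduced divisor. At each $z_j$ we fix weights $0\leq w_{j,1}<\dots<w_{j,r_j}<1$. A \emph{parabolic bundle} is a vector bundle $E$ with flags
$$E|_{z_j}=E_{j,1}\supseteq E_{j,2}\supseteq\dots\supseteq E_{j,r_j+1}=0.$$
The number $m_{j,a}=\dim E_{j,a}/E_{j,a+1}$ is the multiplicity of $w_{j,a}$, and we say that this weight \emph{occurs} in $E$ if $m_{j,a}>0$. We put $\pardeg E=\deg E+\sum m_{j,a}w_{j,a}$. Subbundles and quotient bundles carry the induced flags.

Fix $k\geq 2$. A \emph{graded Higgs bundle} is a direct sum $E=\bigoplus_{i\in\bZ/k}E^i$ of parabolic bundles, together with maps
$$\theta\colon E^i\to E^{i-1}\otimes\Omega_C(D)$$
whose residue at $z_j$ sends $E_{j,a}$ into $E_{j,a+1}$ for all $j$ and $a$. Its \emph{type} $v$ consists of the ranks, the degrees and the multiplicities of all $E^i$. We always assume that $E\neq 0$ and $\pardeg E=0$. The type obtained by replacing $E^i$ by $E^{i+1}$ is denoted by $v[1]$. The type $v$ is \emph{separated} if there is a $j$ such that, for all $a$ and $i$, the weight $w_{j,a}$ does not occur in both $E^i$ and $E^{i+1}$.

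A graded Higgs bundle is \emph{semistable} if $\pardeg E'\leq 0$ for every graded $\theta$-invariant subbundle $0\neq E'\subsetneq E$, and \emph{stable} if these inequalities are strict. These conditions define open substacks
$$\cM^{\st}(v)\subset \cM^{\sst}(v)\subset\cM(v)$$
of the algebraic stack of all graded Higgs bundles of type $v$.

\subsection{Connectedness}
Choose a complex structure $\Sigma=C- D$ and take $k=2$. Each class $\cC_j$ contains a diagonal matrix
$$\operatorname{diag}(e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_p};\,e^{2\pi i\beta_1},\dots,e^{2\pi i\beta_q})\in \U(p)\times \U(q)$$
with $\alpha_a,\beta_b\in[0,1)$. We say that a type \emph{belongs to} $\cC$ if $E^0$ and $E^1$ have ranks $p$ and $q$, and their weights at $z_j$, counted with multiplicity, are the $\alpha_a$ and the $\beta_b$ respectively. Since $\pardeg E=0$, such a type is determined by the number
$$\tau(v)=\pardeg E^0-\pardeg E^1=2\pardeg E^0 .$$

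We use the non-abelian Hodge correspondence for punctured curves in the following form \cite{Simpson90,BGM,GLM,TT}. The disjoint union of the coarse moduli spaces of the stacks $\cM^{\sst}(v)$, for $v$ belonging to $\cC$, is homeomorphic to $\cR(\cC)$. With a suitable normalization of the K\"ahler form, the objects of type $v$ correspond to the representations with Toledo invariant $\tau(v)$. The irreducible representations correspond to the objects that remain stable when the grading is forgotten.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that there is a type $v$ belonging to $\cC$ with $\tau(v)=\tau$. It is then unique.

If $\cC_j$ is strictly elliptic, no $\alpha_a$ equals a $\beta_b$ at $z_j$, so $v$ is separated. By Theorem \ref{irreducible}(1) the moduli space is irreducible or empty. An irreducible variety is connected in the classical topology, which proves (1).

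The equality $v=v[1]$ means that $p=q$, that $\tau=0$, and that at every puncture the $\alpha_a$ and the $\beta_b$ agree up to order. This is exactly the excluded case in (2). Otherwise $\cM^{\st}(v)$ is irreducible or empty by Theorem \ref{irreducible}(2). The same then holds for the open substack of objects that are stable without their grading, and the image of this substack is $\cR_\tau^{\irr}(\cC)$.
\end{proof}

\subsection{The number of components}
We need the Milnor--Wood inequality in its strict form, and recall the usual argument (see \cite{BGG,GLM}).

\begin{lemma}\label{MW}
If $s\geq 1$, then $|\tau|<\min(p,q)(2g-2+s)$ on $\cR(\cC)$.
\end{lemma}
\begin{proof}
Let $(E,\theta)$ be semistable. By symmetry we may assume that $\delta=\pardeg E^0$ is positive. Let $K$ be the kernel of $\theta\colon E^0\to E^1\otimes\Omega_C(D)$, let $J\otimes\Omega_C(D)$ be the saturation of its image, and let $r\leq\min(p,q)$ be the rank of $J$. The subbundles $K$ and $E^0\oplus J$ are graded and $\theta$-invariant. Hence $\pardeg K\leq 0$ and $\pardeg J\leq-\delta$. In particular $r>0$.

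The map $E^0/K\to J\otimes\Omega_C(D)$ is an injective morphism between parabolic bundles of rank $r$. It is zero on the graded pieces of the flags, so it is not an isomorphism of parabolic bundles. Therefore
$$\delta\leq\pardeg (E^0/K)<\pardeg J+r(2g-2+s)\leq-\delta+r(2g-2+s).$$
As $\tau=2\delta$, the claim follows.
\end{proof}

\begin{corollary}
If one of the classes $\cC_j$ is strictly elliptic, then $\cR(\cC)$ has at most $\min(p,q)(2g-2+s)$ connected components.
\end{corollary}
\begin{proof}
The class of $\tau/2=\pardeg E^0$ modulo $\bZ$ is determined by $\cC$. By Lemma \ref{MW} this number lies in an open interval whose length is the integer $\min(p,q)(2g-2+s)$. By Theorem \ref{main} each value contributes at most one component.
\end{proof}

\subsection{Varying the conjugacy classes}
For the compact group $\mathrm{SU}(n)$, the tuples of classes that contain a solution of $A_1\cdots A_s=1$ form a convex polytope \cite{AW,Belkale}. For elliptic classes of $\mathrm{PU}(2,1)$ and $\mathrm{PU}(n,1)$ the corresponding set was studied by Paupert \cite{Paupert} and Marc-Zwecker \cite{MZ}, and it is a finite union of polytopes. Theorem \ref{irreducible} shows, for all $p$ and $q$, that the polytopes belonging to one type cannot meet.

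Fix the ranks, degrees and multiplicities $v$. Let $\Delta$ be the convex set of all systems of weights $w=(w_{j,a})$ for which the parabolic degree is $0$. Neither the stack $\cM(v)$ nor the property of being separated depends on $w$. Let $P(v)\subset\Delta$ be the set of weights for which a semistable object of type $v$ exists.

\begin{proposition}\label{convex}
If $v$ is separated, then $P(v)$ has finitely many connected components. Each of them is convex, and is cut out in $\Delta$ by finitely many linear inequalities with integer coefficients.
\end{proposition}
\begin{proof}
For an irreducible component $Z$ of $\cM(v)$, let $P_Z$ be the set of $w$ such that $Z$ contains a $w$-semistable point. By openness of semistability, this is the set of $w$ for which the geometric generic point of $Z$ is semistable. The degrees of the subbundles of this object are bounded above, and their multiplicities take finitely many values. So $P_Z$ is defined in $\Delta$ by finitely many weak inequalities $d'+\sum m'_{j,a}w_{j,a}\leq 0$, where $d'\in\bZ$ and the $m'_{j,a}$ are non-negative integers bounded by the rank. Since $\Delta$ is bounded, only finitely many subsets of $\Delta$ arise in this way.

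If $w\in P_Z\cap P_{Z'}$, then both $Z$ and $Z'$ meet the open substack of $w$-semistable objects. This substack is irreducible by Theorem \ref{irreducible}, so $Z=Z'$. Thus $P(v)$ is the disjoint union of finitely many sets $P_Z$, which are convex and closed in $\Delta$.
\end{proof}

\section{Irreducibility of the stacks of graded Higgs bundles}

Throughout this section we fix a type $v$ of total rank $n$ for which $\cM^{\sst}(v)$ is not empty.

\subsection{Equivariant sheaves on a ruled surface}\label{surface}
We first make two reductions. Neither changes the stacks or the hypotheses of Theorem \ref{irreducible}.

The hyperplanes $d'+\sum m'_{j,a}w_{j,a}=0$, with integer coefficients and $|m'_{j,a}|\leq n$, form a locally finite arrangement defined over $\bQ$. The sign of the parabolic degree of any subbundle is constant on each face of this arrangement, and the rational points are dense in each face. We may therefore assume that all weights lie in $\frac1m\bZ$ for some $m\geq 3$.

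We may also add to $D$ points carrying the single weight $0$, because the residue of $\theta$ has to vanish at such a point. So we assume that $s$ is even and that $s\geq 4$.

The orbifold with underlying curve $C$ and points of order $m$ along $D$ is now hyperbolic. By Selberg's lemma there is a connected finite Galois covering $f\colon X\to C$, with group $\Gamma$, which is \'etale outside $D$ and has ramification index $m$ at every point above $D$. By \cite{Biswas,BMW}, parabolic bundles with weights in $\frac1m\bZ$ correspond to $\Gamma$-equivariant vector bundles on $X$. This correspondence holds in families and has the following properties:
\begin{itemize}
\item the degree on $X$ is $|\Gamma|$ times the parabolic degree;
\item the weights at $z_j$, with their multiplicities, record the characters of the stabilizer on the fiber at a point above $z_j$;
\item Higgs fields satisfying our residue condition correspond to equivariant maps $E\to E\otimes\Omega_X$.
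\end{itemize}
The maximal destabilizing Higgs subbundle is unique, so it is graded and $\Gamma$-invariant. Hence a graded Higgs bundle is semistable if and only if the underlying Higgs bundle on $X$ is semistable.

Let $g_C$ and $g_X$ be the genera of $C$ and $X$. Choose a line bundle $\Theta_0$ of degree $g_C-1$ on $C$ and put
$$\Theta=f^*\Theta_0\otimes\cO_X\Big((m-1)\sum_{j\leq s/2}f^{-1}(z_j)_{\mathrm{red}}\Big).$$
This is an equivariant line bundle, and it has degree $g_X-1$ by the Riemann--Hurwitz formula. From now on we tensor all bundles on $X$ by $\Theta$, so that they have Euler characteristic $0$. We continue to say that they are of type $v$.

Put $G=\Gamma\times\mu_k$, with $\mu_k$ acting trivially on $X$. A graded $\Gamma$-equivariant bundle is the same as a $G$-equivariant bundle.

\begin{remark}\label{connected}
The type is locally constant in families of $G$-equivariant vector bundles on $X$. Conversely, the stack of such bundles of type $v$ is connected. Indeed, it is a product of stacks of parabolic bundles, and each factor is a bundle of products of flag varieties over the stack of vector bundles on $C$ of fixed rank and degree.
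\end{remark}

Let $S$ be the total space of $\Omega_X$, and let $\pi\colon Y=S\cup X_\infty\to X$ be the ruled surface obtained by adding the section at infinity. The group $\Gamma$ acts on $Y$ by transport of structure, and $\mu_k$ acts by scaling the fibers. Let $\lambda$ be the tautological section of $\pi^*\Omega_X(X_\infty)$. We linearize $L=(\pi^*\Omega_X(X_\infty))^{-1}$ so that $\lambda$ is invariant, and we label the characters of $\mu_k$ so that Higgs fields of degree $-1$ give equivariant maps $\pi^*E\otimes L\to \pi^*E$. The \emph{spectral sheaf} $F$ of $(E,\theta)$ is defined by the $G$-equivariant exact sequence
\begin{equation}\label{spectral}
0\longrightarrow\pi^*E\otimes L\xrightarrow{\ \lambda-\theta\ }\pi^*E\longrightarrow F\longrightarrow 0 .
\end{equation}
By \cite{BNR,Simpson94} this identifies graded $\Gamma$-equivariant Higgs bundles on $X$ with $G$-equivariant pure one-dimensional sheaves on $Y$ whose support is contained in $S$. We have $E=\pi_*F$, and $\theta$-invariant subsheaves of $E$ correspond to subsheaves of $F$.

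The symplectic form of $S$ is invariant under $\Gamma$ and has weight one for the scaling action. Therefore
\begin{equation}\label{canonical}
\omega_Y|_S\cong\cO_S\otimes\varepsilon
\end{equation}
for a character $\varepsilon$ of $\mu_k$, and tensoring with $\varepsilon$ shifts the grading by one. The direction of this shift will not matter.

\subsection{Semistable sheaves of Euler characteristic zero}
Let $\cA$ be the category of coherent sheaves $F$ on $Y$ of dimension at most one such that $\chi(F)=0$ and $\chi(F')\leq 0$ for all subsheaves $F'\subset F$. Its non-zero objects are the semistable one-dimensional sheaves of slope $0$, for any polarization. It is closed under kernels, images and cokernels. A graded Higgs bundle of type $v$ is semistable if and only if its spectral sheaf lies in $\cA$. It is stable if and only if, in addition, this sheaf has no non-zero proper $G$-invariant subobject in $\cA$.

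The following lemma is the reason for the twist by $\Theta$.

\begin{lemma}\label{exact}
For $F\in\cA$ the sheaf $\pi_*F$ is locally free and $R^1\pi_*F=0$. In particular $\pi_*$ is an exact functor from $\cA$ to vector bundles on $X$.
\end{lemma}
\begin{proof}
Let $z\in X$ and $\ell=\pi^{-1}(z)$. If $\pi_*F$ has torsion at $z$, adjunction gives a non-zero map $\cO_\ell\to F$. This is impossible, because $\cO_\ell$ is stable with $\chi=1$.

If $R^1\pi_*F$ is non-zero at $z$, then $H^1(\ell,F|_\ell)\neq 0$ by base change in the top degree. Serre duality on $\ell$ gives a non-zero map $F\to\cO_\ell(-2)$. This is impossible as well, because $\cO_\ell(-2)$ is stable with $\chi=-1$.
\end{proof}

Fix a $G$-linearized very ample line bundle $\cO(1)$ on $Y$. By \eqref{spectral}, all spectral sheaves of type $v$ have the same Hilbert polynomial $t\mapsto dt$. Let $\cA(v)$ be the class of $G$-equivariant sheaves $F\in\cA$ with this Hilbert polynomial such that $\pi_*F$ is of type $v$. These sheaves are allowed to meet $X_\infty$.

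\begin{lemma}\label{vanishing}
Let $F$ be the spectral sheaf of a semistable graded Higgs bundle $(E,\theta)$ of type $v$. Assume that $v$ is separated, or that $(E,\theta)$ is stable and $v\neq v[1]$. Then
\begin{equation}\label{good}
\Ext^2(F,F')^G=0\quad\text{for all }F'\in\cA(v).
\end{equation}
\end{lemma}
\begin{proof}
The support of $F$ is contained in $S$. By Serre duality and \eqref{canonical}, the group in \eqref{good} is therefore dual to $\Hom(F',F\otimes\varepsilon)^G$. Suppose that there is a non-zero equivariant map $F'\to F\otimes\varepsilon$, and let $T\in\cA$ be its image.

If $(E,\theta)$ is stable, then $T=F\otimes\varepsilon$. The Hilbert polynomials agree, so the map is an isomorphism. Applying $\pi_*$ we find $v=v[1]$.

Now assume that $v$ is separated at $z_j$, and choose $z\in X$ above $z_j$. Since $T$ is non-zero and supported in $S$, the vector bundle $\pi_*T$ is non-zero. By Lemma \ref{exact} it is a quotient bundle of $\pi_*F'$ and a subbundle of $\pi_*F\otimes\varepsilon$. So some character of the stabilizer $\Gamma_z\times\mu_k$ occurs in the fibers at $z$ of both $\pi_*F'$ and $\pi_*F\otimes\varepsilon$. Both $\pi_*F'$ and $\pi_*F$ are of type $v$. Hence some weight at $z_j$ occurs in two consecutive summands, a contradiction.
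\end{proof}

\subsection{A compactification by pairs}
The sheaves in $\cA$ with Hilbert polynomial $dt$ form a bounded family \cite{Simpson94}. Choose $l>0$ such that, for all of them, $F(l)$ is globally generated and $H^1(Y,F(l))=0$. Put
$$P=\bC[G]^{\oplus dl}\otimes\cO(-l).$$
Then $\Ext^i(P,F)=0$ for $i>0$. Every representation of $G$ of dimension $dl$ is a quotient of $\bC[G]^{\oplus dl}$, so every $F\in\cA(v)$ is an equivariant quotient of $P$.

By a \emph{pair} we mean a sheaf $F\in\cA$ with Hilbert polynomial $dt$, together with a map $\sigma\colon P\to F$ that does not factor through a proper subobject of $F$ in $\cA$. No equivariance is required for the moment.

Let $\delta$ be a positive rational number. In the terminology of \cite{Wandel,Lin}, a non-zero map $\sigma$ from $P$ to a pure sheaf $F$ with Hilbert polynomial $dt$ is $\delta$-semistable if
$$\chi(F')+e(F')\,\delta\leq \frac{d'}{d}\,\delta$$
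for every subsheaf $0\neq F'\subsetneq F$. Here $d'$ is the multiplicity of $F'$, and $e(F')$ is $1$ if $F'$ contains the image of $\sigma$ and $0$ otherwise. The map is $\delta$-stable if all these inequalities are strict. It is shown in these references that $\delta$-semistable maps have a projective coarse moduli space, whose stable locus is a fine moduli space. For $\delta<1$, the integrality of $\chi(F')$ shows that $\delta$-semistability and $\delta$-stability are both equivalent to being a pair in our sense. Thus pairs have a fine projective moduli space $Q$.

The group $G$ acts on $Q$. A pair has no non-trivial automorphisms, because the fixed subsheaf of an automorphism is a subobject containing the image of $\sigma$. Hence the universal sheaf $\cF$ on $Y\times Q^G$ has a unique $G$-linearization for which the universal map $P\to\cF$ is equivariant, and the fixed scheme $Q^G$ is the moduli space of equivariant pairs. We write $(F_y,\sigma_y)$ for the pair given by a point $y$.

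The derived push-forward of $\cF$ to $X\times Q^G$ is a perfect complex. By Lemma \ref{exact} its restriction to each $X\times\{y\}$ is a vector bundle in degree $0$, so it is itself a vector bundle. By Remark \ref{connected}, the locus
$$\overline N=\{y\in Q^G\mid F_y\in\cA(v)\}$$
is open and closed in $Q^G$. In particular it is projective.

Let $N\subset\overline N$ be the open subscheme on which $\sigma_y$ is surjective and $F_y$ is supported in $S$. It is also an open subscheme of the Quot scheme of $G$-equivariant quotients of $P$. The spectral correspondence gives a morphism
\begin{equation}\label{cover}
N\longrightarrow\cM^{\sst}(v),
\end{equation}
which is surjective by the choice of $P$.

\subsection{Proof of Theorem \ref{irreducible}}
Call a closed point $x\in N$ \emph{good} if $F_x$ satisfies \eqref{good}.

\begin{proposition}\label{onecomponent}
The scheme $\overline N$ is smooth at every good point, and all good points lie on the same irreducible component.
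\end{proposition}
\begin{proof}
Let $x$ be good and put $I_x=\ker\sigma_x$. This is a vector bundle on $Y$, since $F_x$ is pure of dimension one. For every $y\in\overline N$, the sequence $0\to I_x\to P\to F_x\to 0$ gives
\begin{equation}\label{ext1}
\Ext^1(I_x,F_y)^G\cong\Ext^2(F_x,F_y)^G=0 .
\end{equation}
For $y=x$ this is the obstruction space of the equivariant Quot scheme. So $\overline N$ is smooth at $x$, with tangent space $\Hom(I_x,F_x)^G$. Let $Z$ be the unique irreducible component of $\overline N$ through $x$, with its reduced structure, and let $b=\dim Z$.

\emph{A section that vanishes only at $x$.} Let $\pr\colon Y\times\overline N\to\overline N$ be the projection. We have $\Ext^2(I_x,F_y)=0$, because $I_x$ is locally free and $F_y$ is one-dimensional. Together with \eqref{ext1}, cohomology and base change shows that
$$\cV_x=\big(\pr_*(I_x^\vee\otimes\cF)\big)^G$$
is a vector bundle on $\overline N$ with fibers $\Hom(I_x,F_y)^G$. Its rank on $Z$ is $b$. The composition $I_x\to P\to\cF$ defines a section $u_x$ of $\cV_x$, which vanishes at $x$.

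Conversely, suppose that $u_x(y)=0$. Then $\sigma_y=\varphi\circ\sigma_x$ for some $\varphi\colon F_x\to F_y$. The image of $\varphi$ is a subobject of $F_y$ in $\cA$ through which $\sigma_y$ factors, so $\varphi$ is surjective. The Hilbert polynomials agree, so $\varphi$ is an isomorphism and $y=x$.

The derivative of $u_x$ at $x$ is, up to sign, the standard identification of the tangent space of the Quot scheme with $\Hom(I_x,F_x)^G$. So $u_x$ has a single, transverse zero on the projective variety $Z$, and
\begin{equation}\label{one}
\int_Z c_b(\cV_x)=1 .
\end{equation}

\emph{The Chern classes do not depend on $x$.} For a $G$-equivariant vector bundle $W$ on $Y$, let $\Phi(W)\in K^0(Z)$ be the class of the restriction to $Z$ of the perfect complex $(R\pr_*(W^\vee\otimes\cF))^G$. Write $E_x=\pi_*F_x$. The sheaf $F_x$ has two equivariant locally free resolutions, namely $I_x\to P$ and \eqref{spectral}. Comparing them gives
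$$[\cV_x|_Z]=\Phi(I_x)=\Phi(P)-\Phi(\pi^*E_x)+\Phi(\pi^*E_x\otimes L).$$
The right hand side does not involve the Higgs field. It is defined for any $G$-equivariant bundle on $X$ in place of $E_x$, and also for families of such bundles. Its rank and its Chern classes in $H^*(Z,\bQ)$ are therefore constant in connected families. By Remark \ref{connected} they depend only on $v$.

Now let $x'$ be a second good point. The construction above gives a vector bundle $\cV_{x'}$ on $\overline N$, with a section that vanishes only at $x'$. On $Z$ it has the same rank and the same Chern classes as $\cV_x$. If $x'\notin Z$, then $\cV_{x'}|_Z$ is a bundle of rank $b$ with a nowhere vanishing section. This forces $b>0$ and $c_b(\cV_{x'}|_Z)=0$, which contradicts \eqref{one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irreducible}]
In case (1) put $N'=N$. In case (2) let $N'\subset N$ be the preimage of $\cM^{\st}(v)$ under \eqref{cover}. In both cases $N'$ is open in $\overline N$, and all of its closed points are good by Lemma \ref{vanishing}. By Proposition \ref{onecomponent} it is contained in a single irreducible component of $\overline N$, so it is irreducible or empty. Since $N'$ surjects onto $\cM^{\sst}(v)$ in case (1) and onto $\cM^{\st}(v)$ in case (2), the same holds for these stacks.
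\end{proof}

\end{document}
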